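\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={16cm,23.5cm}]{geometry}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rbr}{rbr}
\DeclareMathOperator{\cx}{cx}
\newcommand{\aann}{\widetilde{\ann}}
\newcommand{\ale}{\lesssim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

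\begin{document}
\title{On bilinear maps of finite burden without $\omega$-categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite burden, bilinear quasi-form, locally finite closure, ring, nilpotent group}
\subjclass[2020]{03C45, 03C60}

\begin{abstract}
A bilinear map from NTP$_2$ groups to a group of finite burden is virtually almost trivial, unless a section of the target has a definable partial quasi-endomorphism with an infinite orbit. Thus in the theorem of Dobrowolski and Wagner, $\omega$-categoricity can be weakened to local finiteness of algebraic closure, or to having finitely many types in one arity, linear in the burden. In particular, a ring of burden $n$ with finitely many $21n$-types is virtually finite-by-null.
\end{abstract}
\maketitle

\section{Introduction}
A bilinear map $\lambda:G\times H\to K$ of abelian groups is \emph{virtually almost trivial} if its values on some product of subgroups of finite index generate a finite group. Bilinear forms over a finite field have this property, while the multiplication of an infinite field does not. Dobrowolski and Wagner \cite[Theorem 6.4]{DW} proved that a definable $\lambda$ is virtually almost trivial when the theory is $\omega$-categorical and $G$, $H$ and $K$ all have finite burden. Their theorem also covers \emph{bilinear quasi-forms}, which in each variable need only be defined on a subgroup of finite index.

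Since $\omega$-categoricity is a condition on tuples of all lengths at once, one may ask how much of it is needed, and what a non-trivial bilinear map produces in an arbitrary theory. Say that a definable group $K$ has \emph{locally finite closure} if, for every definable subgroup $C$ and every finite set $E$, only finitely many elements of $K/C$ are algebraic over $E$.

\begin{main}
Let $\lambda:G\times H\to K$ be a $\emptyset$-definable bilinear quasi-form in a monster model of any complete theory. Suppose that $K$ has finite burden and that one of $G$, $H$ is NTP$_2$. If $\lambda$ is not virtually almost trivial, then there are a definable section $S$ of $K$, a definable subgroup $\tau\le S\times S$ whose intersection with $\{0\}\times S$ is finite, and pairwise distinct $s_0,s_1,\ldots\in S$ with $(s_i,s_{i+1})\in\tau$ for all $i$.

Moreover, $\lambda$ is virtually almost trivial in each of the following cases.
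\begin{enumerate}
\item[(a)] $K$ has locally finite closure.
\item[(b)] $m=\bdn(G)+\bdn(H)+\bdn(K)$ is finite, and the $7m$-tuples from $G\cup H\cup K$ realise only finitely many types over $\emptyset$.
\end{enumerate}
\end{main}

Each of (a) and (b) implies the theorem of \cite{DW}. Case (a) goes further even for $\omega$-categorical theories, as only the target has to have finite burden. Both tameness assumptions matter in (a): it fails without NTP$_2$, and it fails if finite burden is replaced by strongness, or even by $\omega$-stability. The substance of the theorem lies in groups of finite exponent, since otherwise multiplication by $2$ can serve as $\tau$.

Under either finiteness condition we deduce that rings of finite burden are virtually finite-by-null, and that nilpotent groups of finite burden are virtually finite-by-abelian. We do not obtain the corresponding statement for arbitrary groups.

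\subsubsection*{History of results}
Quasi-endomorphisms were used by Baur, Cherlin and Macintyre \cite{BCM} to show that $\omega$-categorical $\omega$-stable groups are virtually abelian. Evans and Wagner \cite{EW} showed that $\omega$-categorical supersimple groups are virtually finite-by-abelian, and Kaplan, Levi and Simon \cite{KLS} that $\omega$-categorical dp-minimal groups are virtually nilpotent. After the finite burden case \cite{DW}, Invitti \cite{In} treated $\omega$-categorical groups and rings in finite-dimensional theories.

Our proof follows the plan of \cite{DW}. From there we take the passage to a minimal counterexample in which kernels and images are comparable, the principal sequences, the local ring of quasi-endomorphisms, and the final comparison of the two variables. Three things have to be added. Almost annihilators need no longer be definable, and we replace them by definable subgroups which require no new parameters (Proposition \ref{envelope}). This is related to the abelian envelopes of Hempel and Onshuus \cite{HO}. The induction runs on the breadth of the subgroup lattice, so that the burdens of $G$ and $H$ play no role. Finally, each reduction uses a number of parameters proportional to the breadth it removes, which gives the linear bound.

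Section \ref{s:burden} concerns burden and breadth, and Section \ref{s:rel} additive relations without infinite orbits. Section \ref{s:bil} provides the reduction step for quasi-forms. The Main Theorem is proved in Section \ref{s:vat} and applied to groups and rings in Section \ref{s:groups}. Examples and questions are collected in Section \ref{s:q}.

\section{Burden and breadth}\label{s:burden}
We work in a monster model with imaginaries, and definable means definable with parameters. Until Section \ref{s:groups} all groups are abelian. We write $A\ale B$ if $|A:A\cap B|$ is finite, and $A\sim B$ if also $B\ale A$. Subgroups are \emph{comparable} if they are so under $\ale$. A \emph{section} of $K$ is a quotient $D/C$ of definable subgroups $C\le D\le K$.

An \emph{inp-pattern} in a definable set $X$ is an array of formulas $\varphi_i(x,a_{ij})$, with $i<\kappa$ and $j<\omega$, such that row $i$ is $k_i$-inconsistent for some finite $k_i$, and any choice of one formula from each row is satisfiable in $X$. The set $X$ has \emph{finite burden} if the depth $\kappa$ of such patterns has a finite maximum $\bdn(X)$. It is \emph{NTP$_2$} if there is no pattern of infinite depth with constant $\varphi_i$ and $k_i$. Burden does not increase on passing to definable subsets or images, and a product of two sets of finite burden has finite burden \cite[Theorem 2.5]{Ch}.

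A finite sum of subgroups $N_i$ is \emph{irreducible} if $N_i\not\ale\sum_{j\ne i}N_j$ for all $i$. A finite intersection is \emph{irreducible} if $\bigcap_{j\ne i}N_j\not\ale N_i$ for all $i$. In the second case suitable cosets of the $N_i$ form an inp-pattern with $2$-inconsistent rows, which gives the following.

\begin{fact}[{\cite[Corollary 2.3]{CKS}}]\label{cks}
In an NTP$_2$ abelian group, the irreducible intersections of members of a uniformly definable family of subgroups have bounded length.
\end{fact}

\begin{definition}
The \emph{breadth} $\br(K)$ of a definable group $K$ is the supremum of all $n$ such that some section of $K$ is a direct sum of $n$ infinite definable subgroups.
\end{definition}

This is a standard lattice invariant, called reduced rank in \cite{Jo}.

\begin{lemma}\label{breadth}
Let $N_1,\dots,N_\ell$ be definable subgroups of $K$.
\begin{enumerate}
\item If $D=\sum_iN_i$ is irreducible and $C_i=\sum_{j\ne i}N_j$, then
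$\ell\le\br(D/C_i)+\ell-1\le\br(K)$.
\item If $N=\bigcap_iN_i$ is irreducible and $B_i=\bigcap_{j\ne i}N_j$, then
$\ell\le\br(B_i/N)+\ell-1\le\br(K/N)$.
\item Breadth is unchanged on passing to a definable subgroup of finite index or to a quotient by a finite subgroup.
\item $\br(K)\le\bdn(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, breadth does not increase in sections and is superadditive on direct sums. In (1) we have $D/\bigcap_iC_i\cong\bigoplus_iD/C_i$, and in (2) the sum of the $B_i/N$ is direct. All summands are infinite, and the inequalities follow.

The preimages of the summands of a direct sum form an irreducible sum. Together with (1), this shows that $\br(K)$ is the supremum of the lengths of irreducible sums of definable subgroups, whence (3). For (4), the cosets of the $C_i$ in $D$ give an inp-pattern of depth $\ell$, as in \cite[Lemma 2.6]{DW}.
\end{proof}

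We shall also use Neumann's Lemma \cite{Ne}: finitely many cosets of subgroups of infinite index never cover a group.

\section{Additive relations and their orbits}\label{s:rel}
An \emph{additive relation} from $H$ to $K$ is a subgroup $f\le H\times K$. Its projections are $\dom f$ and $\im f$. We put $\ker f=\{x:(x,0)\in f\}$ and $\coker f=\{y:(0,y)\in f\}$. Composites, powers, inverses and images $f[B]$ are those of relations.

If $\dom f$ has finite index and $\coker f$ is finite, $f$ is a \emph{quasi-homomorphism}. Two quasi-homomorphisms are \emph{equivalent}, written $f\equiv g$, if $f\sim g$ as subgroups of $H\times K$. This amounts to their pointwise difference having finite image. Up to equivalence, quasi-homomorphisms are the morphisms of the category of abelian groups modulo finite groups, and we calculate with them accordingly. Thus kernels, images and preimages are well defined up to $\sim$. By intersecting the graph, we may restrict $f$ to a group almost contained in its domain, or take as its target any group almost containing its image. The $E$-definable quasi-endomorphisms of an $E$-definable group form a ring modulo equivalence \cite[Lemma 3.5]{DW}.

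\begin{definition}
A \emph{partial quasi-endomorphism} of $K$ is an additive relation $\tau\le K\times K$ with finite cokernel. A \emph{path} is a sequence $s_0,s_1,\dots$ with $(s_i,s_{i+1})\in\tau$ for all $i$. An \emph{infinite orbit} is an infinite path whose terms are pairwise distinct.
\end{definition}

If $\tau$ is $E$-definable, every term of a path is algebraic over $E\cup\{s_0\}$.

\begin{lemma}\label{periodic}
If a definable partial quasi-endomorphism $\tau$ has no infinite orbit, then $\tau^n\sim\tau^{2n}$ for some $n\ge1$.
\end{lemma}
\begin{proof}
By saturation there is $m$ such that every path $(s_0,\dots,s_m)$ has a repetition. These paths form a group. By Neumann's Lemma there are $i<j\le m$ such that $s_i=s_j$ on a subgroup of finite index. The same equation then defines a subgroup of finite index in the group of paths of any given length $r\ge m$.

A path with $s_i=s_j$ can be lengthened or shortened by $d=j-i$ steps without changing its endpoints. So $\tau^r\sim\tau^{r+d}$ for all $r\ge m$. Take for $n$ a multiple of $d$ with $n\ge m$.
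\end{proof}

The next lemma takes the place of \cite[Lemma 4.4]{DW}.

\begin{lemma}\label{dedekind}
Suppose that no $E$-definable partial quasi-endomorphism of $K$ has an infinite orbit. Let $f,g:P\to K$ be $E$-definable quasi-homomorphisms with $\ker f\ale\ker g$ and $\im f\ale\im g$. Then $\ker f\sim\ker g$ and $\im f\sim\im g$.
\end{lemma}
\begin{proof}
The relation $\tau=g\circ f^{-1}$ has finite cokernel $g[\ker f]$. Moreover
$$\dom\tau\sim\im f\ale\im g\sim\im\tau,$$
so $\im\tau^r\sim\im\tau$ for all $r\ge1$. Take $n$ from Lemma \ref{periodic}. Since the domains of the powers decrease and their kernels increase, we have $\dom\tau^n\sim\dom\tau^{n+1}$ and $\ker\tau^n\sim\ker\tau^{n+1}$.

Apply $\tau^n$ to both relations. The first gives $\im\tau^n\ale\dom\tau$, so $\im g\ale\im f$. The second shows that $\ker\tau\cap\im\tau^n$ is finite. As $\ker\tau\le\dom\tau\ale\im\tau^n$, the group $\ker\tau=f[\ker g]$ is finite, so $\ker g\ale\ker f$.
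\end{proof}

\section{Bilinear quasi-forms}\label{s:bil}
Following \cite{DW}, a \emph{bilinear quasi-form} is a partial map $\lambda:G\times H\to K$ such that each $\lambda_g=\lambda(g,\cdot)$ and each $\lambda'_h=\lambda(\cdot,h)$ is a homomorphism defined on a subgroup of finite index. All our quasi-forms are definable, so by compactness these indices are bounded. Note that $\lambda_{g-g'}\equiv\lambda_g-\lambda_{g'}$. Put
$$\ann_H(\bar g)=\bigcap_i\ker\lambda_{g_i}\qquad\text{and}\qquad\aann_G(H)=\{g\in G:\im\lambda_g\text{ is finite}\},$$
and define $\ann_G(\bar h)$ and $\aann_H(G)$ symmetrically. These are subgroups, but the \emph{almost annihilators} $\aann$ need not be definable. The following holds in any theory.

\begin{fact}[{\cite[Proposition 5.9 and Corollary 5.10]{DW}}]\label{sym}
The quasi-form $\lambda$ is virtually almost trivial if and only if $\aann_G(H)$ has finite index in $G$, if and only if $\aann_H(G)$ has finite index in $H$. In that case both almost annihilators are definable, and the values of $\lambda$ on their product generate a finite group.
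\end{fact}

Let $A\le G$, $B\le H$ and $C\le D\le K$ be definable, with $\lambda_a[B]\ale D$ and $\lambda'_b[A]\ale D$ for all $a\in A$ and $b\in B$. Restricting $\lambda$ to the pairs in $A\times B$ with value in $D$, and reducing modulo $C$, gives a quasi-form $A\times B\to D/C$. We call it \emph{induced by $\lambda$ over $E$} if $\lambda$ and the four subgroups are $E$-definable. Inducing is transitive.

\begin{definition}
A \emph{diagonal} for $\lambda$ consists of a definable $C\le K$ and elements $a_i\in G$, $b_i\in H$ for $i<\omega$, such that $\lambda(a_i,b_j)$ is always defined, lies in $C$ for $i\ne j$, and the $\lambda(a_i,b_i)$ are pairwise distinct modulo $C$. If there is none, $\lambda$ is \emph{diagonal-free}.
\end{definition}

This property is symmetric in $G$ and $H$ and passes to induced forms.

\begin{lemma}\label{ntp}
If $G$ or $H$ is NTP$_2$, then $\lambda$ is diagonal-free.
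\end{lemma}
\begin{proof}
Say $H$ is NTP$_2$, and suppose there is a diagonal. Dividing by $C$, we may assume $C=0$. Take disjoint sets $I_1,\dots,I_n\subset\omega$ of size $m$, and put $c_k=\sum_{i\in I_k}a_i$. Then $\lambda(c_k,b_j)$ equals $\lambda(a_j,b_j)$ if $j\in I_k$, and $0$ otherwise. So the $b_j$ with $j\in I_k$ lie in $\bigcap_{l\ne k}\ann_H(c_l)$ and represent $m$ cosets of $\ann_H(c_k)$. As $m$ is arbitrary, compactness gives an irreducible intersection of $n$ annihilators. For large $n$ this contradicts Fact \ref{cks}.
\end{proof}

In analogy with the reduced burden of \cite{DW}, put
$$\rbr_\lambda(H)=\sup\{\br(H/\ann_H(\bar g)):\bar g\text{ a finite tuple in }G\},$$
and likewise for $G$. The \emph{complexity} of $\lambda$ is
$$\cx(\lambda)=\rbr_\lambda(G)+\rbr_\lambda(H)+\br(K).$$
None of the three terms increases on passing to an induced form, since each group involved is replaced by one of its sections. If $\lambda$ is not virtually almost trivial, all three are positive by Fact \ref{sym}.

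\begin{lemma}\label{finitecx}
We have $\cx(\lambda)\le\bdn(G)+\bdn(H)+\bdn(K)$ when these burdens are finite. If $\lambda$ is diagonal-free and $K$ has finite burden, then $\cx(\lambda)$ is finite.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{breadth}(4). For the second, suppose $\bigcap_{i<n}\ann_H(a_i)$ is irreducible. Then $\lambda_{a_i}$ takes infinitely many values on $\bigcap_{j\ne i}\ann_H(a_j)$, so we can choose $b_i$ in this group with the $\lambda(a_i,b_i)$ pairwise distinct. By compactness and diagonal-freeness, $n$ is bounded by some $n_0$.

Thus every $\ann_H(\bar g)$ is commensurable with an intersection of at most $n_0$ annihilators of single elements. Up to finite index and finite kernel, $H/\ann_H(\bar g)$ therefore embeds definably in $K^{n_0}$. Hence $\rbr_\lambda(H)\le\bdn(K^{n_0})<\infty$. The argument for $G$ is the same.
\end{proof}

We now show that an almost annihilator is a union of definable subgroups, with control of the parameters.

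\begin{proposition}\label{envelope}
Let $\lambda$ be diagonal-free and $E$-definable. Every $a\in\aann_G(H)$ lies in an $E$-definable subgroup of $\aann_G(H)$.
\end{proposition}
\begin{proof}
Choose $n$ such that $a$ lies in $X=\{g\in G:|H:\ann_H(g)|\le n\}$. This set is $E$-definable, symmetric and contains $0$. Let $e$ bound the indices of the groups $G_h=\dom\lambda'_h$ in $G$, and let $Y$ be the set of sums of $2e$ elements of $X$. Then $|H:\ann_H(g)|\le n^{2e}$ for $g\in Y$.

We claim that there are a definable $B\le H$ of finite index and a finite $F\le K$ with $\lambda_g[B]\le F$ for all $g\in Y$. Otherwise we can choose inductively $a_i\in Y$ and
$$b_i\in\dom\lambda_{a_i}\cap\bigcap_{j<i}\ann_H(a_j)\quad\text{with}\quad\lambda(a_i,b_i)\notin\sum_{j<i}\im\lambda_{a_j}.$$
Colour the triples $i<i'<j$ according to whether $b_i-b_{i'}\in\ann_H(a_j)$, and pass to an infinite homogeneous subsequence. Since the indices of the annihilators are bounded, the condition holds for all its triples. Now $\lambda(a_{2j},b_{2i}-b_{2i+1})$ is $0$ for $j\ne i$, and equals $\lambda(a_{2i},b_{2i})$ for $j=i$. This is a diagonal, which proves the claim.

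For $h\in B$ put $Z_h=(\lambda'_h)^{-1}[F]\le G_h$, so that $Y\cap G_h\subseteq Z_h$. The group $\langle X\rangle\cap G_h$ has index at most $e$ in $\langle X\rangle$, and so has a transversal consisting of sums of at most $e-1$ elements of $X$. Its Schreier generators $t+x-t'$ then lie in $Y$, whence $\langle X\rangle\cap G_h\le Z_h$. It follows that $Y+Z_h=\langle X\rangle+Z_h$ is a subgroup, and that it meets $G_h$ in $Z_h$. Therefore
$$A_0=\bigcap_{h\in B}(Y+Z_h)$$
is a definable subgroup containing $X$, and $\lambda_g[B]\le F$ for all $g\in A_0$. In particular $A_0\le\aann_G(H)$.

Let $\varphi(x,c)$ define $A_0$. The intersection of all subgroups of $G$ which contain $X$ and are defined by an instance of $\varphi$ is $E$-definable, and is as required.
\end{proof}

The next notion is a simple form of principal indiscernibility \cite[Section 6]{DW}.

\begin{definition}
An element $a\in G$ is \emph{principal over $E$} if $a=x_0-x_1$ for some $E$-indiscernible sequence $(x_i)_{i<\omega}$ in $G$.
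\end{definition}

\begin{lemma}\label{principal}
Let $A\ale A'$ be $E$-invariant subgroups of $G$. If $a\in A$ is principal over $E$, then $a\in A'$.
\end{lemma}
\begin{proof}
All the $x_i$ lie in one coset of $A$, so two of them lie in one coset of $A'$. By indiscernibility, $x_0$ and $x_1$ do.
\end{proof}

\begin{proposition}\label{descent}
Let $\lambda$ be diagonal-free, and let $\lambda$, $B_0\le B\le H$ and $C\le D\le K$ be $E$-definable. Suppose that $a$ is principal over $E$ and
$$\lambda_a[B]\ale D,\qquad\lambda_a[B_0]\ale C,\qquad\lambda_a[B]\not\ale C.$$
Then $\lambda$ induces over $E$ a quasi-form $\mu:A\times B'\to D/C$ which is not virtually almost trivial and satisfies $\rbr_\mu(B')\le\br(B/B_0)$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{envelope} to the induced forms $G\times B\to K/D$ and $G\times B_0\to K/C$, and intersect the resulting subgroups. We get an $E$-definable $A\ni a$ with $\lambda_g[B]\ale D$ and $\lambda_g[B_0]\ale C$ for all $g\in A$.

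By Fact \ref{sym} for $A\times B\to K/D$, the group $B'=\{b\in B:\lambda'_b[A]\ale D\}$ is definable and has finite index in $B$. Being $E$-invariant, it is $E$-definable. So we have an induced form $\mu:A\times B'\to D/C$ over $E$. The $\mu$-annihilator of any finite tuple from $A$ almost contains $B_0$, which gives the bound on $\rbr_\mu(B')$.

If $\mu$ were virtually almost trivial, the $E$-invariant group $\{g\in A:\lambda_g[B]\ale C\}$ would have finite index in $A$. It would then contain $a$ by Lemma \ref{principal}, contrary to assumption.
\end{proof}

\section{Virtual almost triviality}\label{s:vat}
\begin{theorem}\label{orbit}
Let $\lambda:G\times H\to K$ be a $\emptyset$-definable diagonal-free bilinear quasi-form, with $K$ of finite burden. If $\lambda$ is not virtually almost trivial, then some section of $K$ has a partial quasi-endomorphism with an infinite orbit. Both can be defined over at most $7(\cx(\lambda)-2)$ elements of $G\cup H$.
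\end{theorem}
\begin{proof}
By Lemma \ref{finitecx}, $c=\cx(\lambda)$ is finite. Consider the forms $\mu$ which are not virtually almost trivial and are induced by $\lambda$ over at most $7(c-\cx(\mu))$ elements of $G\cup H$. One of them is $\lambda$. Choose one of least complexity. As $\cx(\mu)\ge3$, it needs at most $7(c-3)$ parameters. Name these, and write $\lambda:G\times H\to K$ for the chosen form from now on. By minimality:
\begin{itemize}
\item[$(*)$] If $d\ge1$, any form of complexity at most $\cx(\lambda)-d$ induced by $\lambda$ over at most $7d$ elements of $G\cup H$ is virtually almost trivial.
\end{itemize}
It is enough to derive a contradiction from the following assumption:
\begin{itemize}
\item[$(\dagger)$] No partial quasi-endomorphism of $K$ definable over at most $7$ elements of $G\cup H$ has an infinite orbit.
\end{itemize}

By Fact \ref{sym} there are infinitely many $x_s\in G$ in distinct cosets of $\aann_G(H)$. The groups $\ann_H(x_s-x_t)$ for $s\ne t$ have infinite index. So Neumann's Lemma and compactness give infinitely many $y_u\in H$ with
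\begin{equation}\label{nonzero}
y_u-y_v\notin\ann_H(x_s-x_t)\qquad\text{for all }s\ne t\text{ and }u\ne v.
\end{equation}
By Ramsey's Theorem and compactness, we may take the two sequences to be mutually indiscernible and indexed by $\Q\cup(\Q+\epsilon)$, where $\epsilon>0$ is infinitesimal. The situation is symmetric in $G$ and $H$. For $i\in\Q$ put
$$a_i=x_i-x_{i+\epsilon},\quad b_i=y_i-y_{i+\epsilon},\quad f_i=\lambda_{a_i},\quad H_i=\ker f_i,\quad K_i=\im f_i.$$
By \eqref{nonzero}, $H_i$ has infinite index and $K_i$ is infinite.

Below, $E$ denotes a finite set of differences $x_s-x_t$ and $y_s-y_t$. Call $i\in\Q$ \emph{fresh} for $E$ if neither $x_i$ nor $x_{i+\epsilon}$ occurs in these differences. Then $a_i$ is principal over $E$. Moreover, for $j$ in a small interval around $i$, the indices are fresh and the $a_j$ form an $E$-indiscernible sequence.

\begin{claim}\label{c:drop}
Let $B\le H$ and $C\le D\le K$ be $E$-definable, with $\br(D/C)\le\br(K)-d$ and $|E|\le7d$ for some $d\ge1$. If $i$ is fresh and $f_i[B]\ale D$, then $f_i[B]\ale C$.
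\end{claim}
\begin{proof}[Proof of Claim]
Otherwise Proposition \ref{descent}, with $B_0=0$, contradicts $(*)$.
\end{proof}

\begin{claim}\label{c:images}
Let $B\le H$ and $N\le K$ be $E$-definable, with $|E|\le5$. If $i$ is fresh, then $f_i[B]$ and $N$ are comparable.
\end{claim}
\begin{proof}[Proof of Claim]
We may assume that $f_i[B]$ is infinite. Let $I$ be a small open interval around $i$. Let $\ell\le\br(K)$ be the greatest length of an irreducible sum of groups $f_j[B]$ with $j\in I$. By indiscernibility, any $\ell$ distinct indices in $I$ give an irreducible sum. By maximality there are $J\subset I$ of size $\ell$ and $j\in I\setminus J$ with
$$f_j[B]\ale D:=\sum_{k\in J}f_k[B].$$
Suppose $\ell\ge2$, and obtain $C$ from $D$ by omitting one summand. Then $\br(D/C)\le\br(K)-(\ell-1)$ by Lemma \ref{breadth}, and we have used at most $5+\ell\le7(\ell-1)$ parameters. Claim \ref{c:drop} gives $f_j[B]\ale C$, so a sum of $\ell$ terms is reducible, a contradiction.

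Thus $\ell=1$, and by indiscernibility there is $j\in I\setminus\{i\}$ with $f_j[B]\ale f_i[B]$. If $f_i[B]$ and $N$ were incomparable, then $\br((f_i[B]+N)/N)<\br(K)$. Claim \ref{c:drop} over $E\cup\{a_i\}$ would give $f_j[B]\ale N$, and then $f_i[B]\ale N$ by indiscernibility over $E$, a contradiction.
\end{proof}

\begin{claim}\label{c:kernels}
The groups $H_i$ are pairwise comparable.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\ell\le\rbr_\lambda(H)$ be the greatest length of an irreducible intersection of groups $H_i$, and suppose $\ell\ge2$. There are $J$ of size $\ell$ and $j\notin J$ with $B_0:=\bigcap_{k\in J}H_k\ale H_j$. Obtain $B$ by omitting one term of this intersection. Any $\ell$ indices give an irreducible intersection, so $B\not\ale H_j$. Thus $f_j[B_0]$ is finite and $f_j[B]$ is infinite. Also $\br(B/B_0)\le\rbr_\lambda(H)-(\ell-1)$ by Lemma \ref{breadth}. Proposition \ref{descent} over $\{a_k:k\in J\}$, with $C=0$ and $D=K$, now contradicts $(*)$.
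\end{proof}

After reversing the sequence $(x_s)$ if necessary, we have $H_j\ale H_i$ for $i<j$. The groups $K_i$ and $K_j$ are comparable by Claim \ref{c:images}. If $K_j\ale K_i$, then Lemma \ref{dedekind} and $(\dagger)$ give $K_i\sim K_j$ and $H_i\sim H_j$. So $K_i\ale K_j$ in any case. For $i<j$ put
$$\tau_{ij}=f_i\circ f_j^{-1}\qquad\text{and}\qquad Z_{ij}=\ker\tau_{ij}=f_j[H_i].$$
We regard $\tau_{ij}$ as a quasi-endomorphism of $K_j$, with image commensurable with $K_i$. For $i<j<k$ we have $\tau_{ij}\circ\tau_{jk}\equiv\tau_{ik}$.

\begin{claim}\label{c:local}
Let $\sigma$ be an $E$-definable quasi-endomorphism of $K_j$, where $a_j\in E$ and $|E|\le7$. Then $\sigma^n\equiv0$ or $\sigma^n\equiv1$ for some $n\ge1$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{periodic} and $(\dagger)$, some $\sigma^n$ is idempotent up to equivalence. Its kernel $C_1$ and its image $C_2$ have finite intersection, and $C_1+C_2\sim K_j$. If both are infinite, then $K_j/C_1$ and $K_j/C_2$ have smaller breadth than $K$. For a fresh $i<j$, Claim \ref{c:drop} then gives $K_i\ale C_1\cap C_2$, although $K_i$ is infinite.
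\end{proof}

\begin{claim}\label{c:nil}
For $i<j$ the quasi-endomorphism $\tau_{ij}$ is nilpotent.
\end{claim}
\begin{proof}[Proof of Claim]
If not, it is invertible by Claim \ref{c:local}. Then $K_i\sim K_j$, and hence $H_i\sim H_j$. By indiscernibility, every $\lambda_{x_s-x_t}$ with $s\ne t$ has kernel commensurable with $H_0$ and image commensurable with $K_0$.

Let $R$ be the ring of quasi-endomorphisms of $K_0$ definable over $\{a_0,x_0-x_1,x_0-x_2,x_0-x_3\}$, modulo equivalence. For $t=1,2,3$ put $u_t=\lambda_{x_0-x_t}\circ f_0^{-1}$. These are units of $R$, and so is $u_2-u_3=\lambda_{x_3-x_2}\circ f_0^{-1}$.

By Claim \ref{c:local}, each $r\in R$ is nilpotent or a unit of finite order. In particular $r$ or $1-r$ is a unit. So $R$ is local, and its maximal ideal $\mathfrak m$ consists of the nilpotent elements. The division ring $R/\mathfrak m$ has a periodic multiplicative group, and is a field by Jacobson's Theorem \cite{Ja}.

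The order of $u_t$ modulo $\mathfrak m$ is the least $n\ge1$ with $u_t^n-1$ nilpotent. By indiscernibility it does not depend on $t$. Roots of unity of the same order in a field generate the same group, so $u_2-u_1^e$ is nilpotent for some $e$. By indiscernibility $u_3-u_1^e$ is nilpotent too. Thus the unit $u_2-u_3$ lies in $\mathfrak m$, which is absurd.
\end{proof}

\begin{claim}\label{c:kill}
$f_2^{-1}[K_0]\ale H_1$.
\end{claim}
\begin{proof}[Proof of Claim]
The groups $Z_{12}$ and $Z_{34}=f_4[H_3]$ are comparable by Claim \ref{c:images}. Choose positive rationals $i<j$ and $k<m<l$, with $j<k$ if $Z_{12}\ale Z_{34}$, and with $l<i$ otherwise. Either way, indiscernibility gives $Z_{ij}\ale Z_{kr}$ for $r\in\{m,l\}$.

Put $E=\{a_0,a_i,a_j,a_m,a_l\}$. For $r\in\{m,l\}$ and any $E$-definable $P\ale K_j\cap K_r$ we have
\begin{equation}\label{shift}
\tau_{kr}[P]\ale\tau_{ij}[P].
\end{equation}
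Indeed, $\tau_{kr}[P]=f_k[f_r^{-1}[P]]$ is comparable with $\tau_{ij}[P]$ by Claim \ref{c:images}, as $k$ is fresh. If $\tau_{ij}[P]\ale\tau_{kr}[P]$, the two groups are commensurable by Lemma \ref{dedekind}, applied over $E\cup\{a_k\}$ to the restrictions of $\tau_{ij}$ and $\tau_{kr}$ to $P$.

The groups $Q_n=\tau_{ij}^n[K_0]\ale K_j$ are definable over $a_0,a_i,a_j$. We show by induction that $\tau_{kl}[K_0]\ale Q_n$ for all $n\ge1$. For $n=1$ this is \eqref{shift} with $P=K_0$. If it holds for $n$, then $P:=\tau_{ml}[K_0]\ale Q_n$ by indiscernibility over $a_0,a_i,a_j$. Hence $P\ale K_j\cap K_m$, and \eqref{shift} yields
$$\tau_{kl}[K_0]\sim\tau_{km}[P]\ale\tau_{ij}[P]\ale Q_{n+1}.$$
By Claim \ref{c:nil} some $Q_n$ is finite, and so $\tau_{kl}[K_0]$ is finite. By indiscernibility $\tau_{12}[K_0]=f_1[f_2^{-1}[K_0]]$ is finite as well.
\end{proof}

Put $L_0=\im\lambda'_{b_0}$. Exchanging $G$ and $H$, and reversing $(y_u)$ if necessary, we also get $(\lambda'_{b_2})^{-1}[L_0]\ale\ann_G(b_1)$. The groups $K_0$ and $L_0$ are comparable by Claim \ref{c:images}, so by symmetry we may assume $L_0\ale K_0$.

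Then $(\lambda'_{b_0})^{-1}[K_0]$ has finite index in $G$. As $a_2$ is principal over $\{a_0,b_0\}$, it lies in this subgroup by Lemma \ref{principal}. In other words $b_0\in f_2^{-1}[K_0]$. But $b_0$ is principal over $\{a_0,a_1,a_2\}$, so Claim \ref{c:kill} and Lemma \ref{principal} give $b_0\in H_1$. This contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose $\lambda$ is not virtually almost trivial. By Lemma \ref{ntp} and Theorem \ref{orbit} there are a set $E\subset G\cup H$ of size at most $7(\cx(\lambda)-2)$, an $E$-definable section $D/C$ of $K$, and an $E$-definable partial quasi-endomorphism of $D/C$ with an infinite orbit $(z_n+C)_{n<\omega}$. This is the first assertion.

The cosets $z_n+C$ are distinct and algebraic over $E\cup\{z_0\}$, so (a) fails. For the same reason the $z_n$ realise infinitely many types over $E\cup\{z_0\}$. If $m$ is finite, then $|E|+2\le7m$ by Lemma \ref{finitecx}, so (b) fails as well.
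\end{proof}

\begin{corollary}
In cases (a) and (b) of the Main Theorem, if $G$ and $H$ have no proper definable subgroups of finite index, then $\lambda$ is identically zero.
\end{corollary}
\begin{proof}
By Fact \ref{sym} we have $\aann_G(H)=G$. So each $\ann_H(g)$ has finite index, and equals $H$.
\end{proof}

\section{On groups and rings}\label{s:groups}
\begin{theorem}\label{rings}
Let $R$ be a $\emptyset$-definable associative ring or Lie ring. Assume one of the following.
\begin{enumerate}
\item[(a)] $R$ is NTP$_2$, and all products lie in a definable additive subgroup which has finite burden and locally finite closure.
\item[(b)] $R$ has burden at most $n$ and finitely many $21n$-types over $\emptyset$.
\end{enumerate}
Then $R$ has a definable ideal $A$ of finite index such that $A\cdot A$ is finite. In particular $R$ is virtually finite-by-null.
\end{theorem}
\begin{proof}
Multiplication is virtually almost trivial by the Main Theorem. By Fact \ref{sym}, the group $A=\{a\in R:aR\text{ and }Ra\text{ are finite}\}$ is definable of finite index, and the products of its elements generate a finite group. Associativity, or the Jacobi identity, shows that $A$ and $A\cdot A$ are ideals.
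\end{proof}

\begin{theorem}\label{groups}
Let $G$ be a $\emptyset$-definable nilpotent group of burden at most $n$. If $G$ has locally finite closure, or finitely many $21n$-types over $\emptyset$, then $G$ is virtually finite-by-abelian.
\end{theorem}
\begin{proof}
We reduce to class two by the method of \cite[Proposition 7.6]{DW}, taking care not to add parameters. The hypotheses pass to $\emptyset$-definable sections. Put $Z=Z(G)$. By induction on the class, $G/Z$ is virtually finite-by-abelian.

The elements of $G/Z$ with finite conjugacy class therefore form a subgroup $G_1/Z$ of finite index, and the sizes of their classes are bounded. So $G_1$ is $\emptyset$-definable, and $(G_1/Z)'$ is finite by Neumann's theorem on groups with bounded conjugacy classes \cite[Theorem 3.1]{Ne}.

Choose $N\le G_1$ of finite index with $N'Z/Z$ of least order. For $g\in G_1$ the subgroup $N_g=\{x\in N:[g,x]\in Z\}$ has finite index, so $N_g'Z=N'Z$. As $x\mapsto[g,x]$ is a homomorphism from $N_g$ to $Z$, the element $g$ centralises $N_g'$, and hence $N'$. Thus $G_1/Z(G_1)$ is virtually abelian. Its conjugacy classes are finite, so its centre has finite index.

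It follows that the second centre $M$ of $G_1$ is a $\emptyset$-definable subgroup of finite index, of class at most two. By the Main Theorem, the commutator map $M/Z(M)\times M/Z(M)\to Z(M)$ is virtually almost trivial. So a subgroup of finite index in $M$ has finite derived group.
\end{proof}

\section{Questions and concluding remarks}\label{s:q}
We first show that both tameness assumptions are needed in case (a) of the Main Theorem.

\begin{example}
Let $\lambda:G\times H\to K$ be the Fra\"\i ss\'e limit of the bilinear maps between finite $\F_p$-spaces. Its theory is $\omega$-categorical and eliminates quantifiers. The atomic conditions on an element of $K$ are linear equations, so $K$ is strongly minimal and has burden $1$. Yet $\lambda_g$ is onto $K$ for every $g\ne0$. Hence NTP$_2$ cannot be omitted.
\end{example}

\begin{example}\label{tensor}
Let $p$ be odd. Consider the theory of bilinear maps $G\times H\to K$ of infinite $\F_p$-spaces for which $G\otimes H\to K$ is injective. Such a map is not virtually almost trivial. In any model $K=(G\otimes H)\oplus U$ for some space $U$. Since tensors have unbounded rank, every countable model has a countable elementary extension in which $G$, $H$ and $U$ each gain infinitely many dimensions. This extension is unique up to isomorphism over the given model, and so realises every type over it. Hence the theory is $\omega$-stable, and in particular strong.

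We check that $K$ has locally finite closure. Let $E$ be a finite subset of a countable model with $U$ infinite, and let $C\le K$ be $E$-definable. Write $G=G_0\oplus G_1$, $H=H_0\oplus H_1$ and $U=U_0\oplus U_1$ with finite first summands, such that $E\subseteq G_0\cup H_0\cup K_0$ for $K_0=(G_0\otimes H_0)\oplus U_0$. Identify each of $G_1,H_1,U_1$ with $\overline{\F}_p$. Then $(\overline{\F}_p^{\times})^3$ acts by automorphisms over $E$. Being divisible, it fixes every coset $z+C$ which is algebraic over $E$. Averaging over $\{\pm1\}^3$ shows that such a coset meets the finite group $K_0$.

So in case (a), finite burden cannot be replaced by strongness or by $\omega$-stability.
\end{example}

In case (b) we do not know whether the arity has to grow with the burden. Arity one is not enough: view the multiplication of an algebraically closed field as a bilinear map between three copies of its additive group.

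\begin{question}
Can $7m$ be replaced by an absolute constant?
\end{question}

The reduction of arbitrary groups to nilpotent ones in \cite{DW} rests on the structure theory of characteristically simple $\omega$-categorical groups, which is not available under our hypotheses.

\begin{question}
Does Theorem \ref{groups} hold without nilpotency?
\end{question}

Finally, Example \ref{tensor} is not $\omega$-categorical, and our argument does not decide the following.

\begin{question}
Is every bilinear quasi-form definable in an $\omega$-categorical NTP$_2$ theory virtually almost trivial, whatever the burden of its target?
\end{question}

\end{document}
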